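\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Th}{Th}

\title[Quantifier elimination in non-reflexive spaces]
{Quantifier elimination\\ in non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $L_1[0,1]$ and the Gurarij space are the only separable
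non-reflexive real Banach spaces with quantifier elimination, and the
only ones that are Fra\"iss\'e. It is enough to assume that one
quantifier can be eliminated from formulas in two free variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space over $\bR$, viewed as a metric structure with
its vector space operations and its norm. A quantifier-free formula in
$x_1,\dots,x_n$ sees only the norm on the linear span of these vectors.
Thus $X$ has quantifier elimination when the position of a finite
dimensional subspace, as far as formulas can describe it, is a uniformly
continuous function of the norm on that subspace. This paper determines
the non-reflexive spaces with this property.

Quantifier elimination underlies most of what is known about types in
Banach structures. For the atomless Banach lattices $L_p(\mu)$ it is
proved in \cite{HI}, and Ben Yaacov, Berenstein and Henson \cite{BBH}
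build on it their description of types, independence and canonical
bases. Without the lattice operations, the known separable infinite
dimensional examples are the spaces $L_p[0,1]$ with
$p \neq 4,6,8,\dots$ \cite{Lus78,FLMT} and the Gurarij space $\bG$
\cite{BH}. Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT}
expressed the homogeneity of these examples in terms of isometry groups,
called the resulting spaces \emph{Fra\"iss\'e}, and asked whether there
are any others. Their question is a multidimensional relative of Mazur's
rotation problem; see the survey \cite{CFR}.

It is shown in \cite{FLMT} that a separable Fra\"iss\'e space of trivial
cotype is $\bG$. Such a space contains every $\ell_\infty^n$, so one
knows from the start what its finite dimensional subspaces are. In
finite cotype there is no such information. Homogeneity says that
amalgams of subspaces exist, but it gives no formula for their norms.
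Weaker forms of the Fra\"iss\'e property, which have more examples, are
studied in \cite{FRV,CRD}.

We answer the question for all non-reflexive spaces.
\emph{A separable real Banach space that is not superreflexive has
quantifier elimination, or is Fra\"iss\'e, if and only if it is
isometric to $L_1[0,1]$ or to $\bG$} (Theorem~\ref{thm:main}).
No stability, categoricity or lattice structure is assumed, and nothing
is assumed about the dynamics of the isometry group. It follows that
every other theory of Banach spaces with quantifier elimination has
uniformly convex and uniformly smooth models. The proof uses only
formulas with two free variables and one quantifier. It therefore also
shows that the extension property defining $\bG$ need only be checked
for a two dimensional subspace of a three dimensional space
(Corollary~\ref{cor:two-three}).

The idea is to compare different copies of the same plane. In a space
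that is not superreflexive, every normed plane occurs approximately in a
position where a given triangle has a median. Quantifier elimination
carries this over to all triangles. This places the space within the
theory of the $3.2$ intersection property, due to Hanner \cite{Han},
Lindenstrauss \cite{Lin} and Lima \cite{Lim77,Lim78}. By that theory, if
neither the space nor its dual is an $L_1$-space, then it has
$\ell_\infty^3$ as a subspace and $\ell_1^3$ as a quotient. Both of
these contain the plane whose unit ball is a regular hexagon, and one
formula distinguishes the two copies.

The finite representability of all planes in a non-reflexive space is
classical (see \cite[Chapter 11]{Pis}). Lemma~\ref{lem:exact} and
Proposition~\ref{prp:lima} belong to Lima's theory, and we prove them
for the convenience of the reader. What is new is the derivation of
medians from homogeneity, and the classification that follows. The
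superreflexive case of the question of \cite{FLMT} is not settled here,
and neither is the complex case.

The paper has five further sections.

Section~\ref{sec:analysis} states the classical results that we use.

Section~\ref{sec:model} isolates the small part of quantifier
elimination that the proof needs, and checks that Fra\"iss\'e spaces
have it.

Section~\ref{sec:medians} proves that medians exist.

Section~\ref{sec:hexagons} compares the two hexagons, and concludes that
the space or its dual is an $L_1$-space.

Section~\ref{sec:classification} identifies the space in each case and
draws the consequences.

\section{Basic analysis}
\label{sec:analysis}

\begin{conv}
All Banach spaces are real, all balls are closed, and all isometries are
linear. An \emph{$L_1$-space} is a Banach space isometric to $L_1(\mu)$
for some measure $\mu$. A linear map $T$ is an
\emph{$\varepsilon$-embedding} if
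$(1+\varepsilon)^{-1}\|x\| \leq \|Tx\| \leq (1+\varepsilon)\|x\|$ for
all $x$. The unit ball of $X$ is denoted by $B_X$.
\end{conv}

A Banach space is \emph{superreflexive} if its ultrapowers are
reflexive. The failure of superreflexivity enters our argument through
the following result, usually stated as the equivalence of
superreflexivity and $J$-convexity.

\begin{fct}[James, Sch\"affer, Sundaresan \cite{Jam,SS,JS}]
\label{fct:james}
Suppose that $X$ is not superreflexive. Then for all $n$ and
$\varepsilon>0$ there are $e_1,\dots,e_n \in B_X$ such that
\[
  \Big\| \sum_{i \leq k} e_i - \sum_{i>k} e_i \Big\| > n-\varepsilon
  \qquad (k=1,\dots,n).
\]
\end{fct}

We need two results on $L_1$-spaces and their preduals.

\begin{fct}[Grothendieck, Lindenstrauss]
\label{fct:four-balls}
Let $Y$ be a Banach space. If any four pairwise intersecting balls in
$Y^*$ have a common point, then $Y$ is an $L_1$-space.
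\end{fct}

\begin{proof}
By \cite[Chapter 4]{Lin} the same holds for any finite family of balls,
and so for any family, by weak$^*$ compactness. Hence $Y^*$ is
$1$-injective, and $Y$ is an $L_1$-space by \cite{Gro}.
\end{proof}

\begin{fct}[Lazar, Lindenstrauss, Michael, Pe{\l}czy\'nski \cite{LL,MP}]
\label{fct:chain}
Let $X$ be separable and infinite dimensional, and suppose that $X^*$ is
an $L_1$-space. Then there are subspaces
$A_1 \subset A_2 \subset \cdots$ with dense union in $X$, such that
$A_m$ is isometric to $\ell_\infty^m$.
\end{fct}

The Gurarij space is determined by an extension property.

\begin{fct}[Lusky \cite{Lus76}]
\label{fct:gurarij}
Up to isometry, $\bG$ is the only separable Banach space $X$ with the
following property: for all finite dimensional spaces $E \subset F$ and
all $\varepsilon>0$, every isometric embedding $E \to X$ extends to an
$\varepsilon$-embedding $F \to X$.
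\end{fct}

\section{Basic model theory}
\label{sec:model}

We use continuous logic as in \cite{BBHU}, with quantifiers ranging over
balls centred at the origin. A space $X$, or its theory $\Th(X)$, has
\emph{quantifier elimination} if on each bounded set every formula is a
uniform limit of quantifier-free formulas. Equivalently, finite tuples
in an $\aleph_1$-saturated model that have the same quantifier-free type
have the same type.

\begin{dfn}[\cite{FLMT}]
An infinite dimensional Banach space $X$ is \emph{weak Fra\"iss\'e} if
for every finite dimensional $E \subset X$ and every $\varepsilon>0$
there is $\delta>0$ with the following property. For every
$\delta$-embedding $T\colon E \to X$ there is a surjective isometry $g$
of $X$ such that $\|g\rest_E - T\| \leq \varepsilon$. The space is
\emph{Fra\"iss\'e} if $\delta$ can be chosen to depend only on
$\varepsilon$ and $\dim E$.
\end{dfn}

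\begin{fct}
\label{fct:examples}
The spaces $L_1[0,1]$ and $\bG$ are Fra\"iss\'e and have quantifier
elimination.
\end{fct}

\begin{proof}
The first assertion is in \cite{FLMT}. It is also shown there that in a
non-trivial countable ultrapower of a Fra\"iss\'e space, every isometry
between finite dimensional subspaces extends to a surjective isometry.
Such an ultrapower is $\aleph_1$-saturated, so the second assertion
follows. For $\bG$ see also \cite{BH}.
\end{proof}

Only the following formulas will occur in our proofs.

\begin{dfn}
A \emph{test formula} is an expression
\[
  \varphi(x,y) = \inf_{\|z\| \leq R}
  \psi\big(\|t_1(x,y,z)\|,\dots,\|t_k(x,y,z)\|\big),
\]
where $R>0$, the $t_i$ are linear combinations of $x,y,z$, and
$\psi\colon \bR^k \to \bR$ is continuous.

A sequence of pairs $(x_n,y_n)$ in $X$ \emph{converges in shape} to a
pair $(x,y)$ in $X$ if $\|sx_n+ty_n\| \to \|sx+ty\|$ for all
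$s,t \in \bR$.

We call $X$ \emph{plane-determined} if
$\varphi(x_n,y_n) \to \varphi(x,y)$ whenever $\varphi$ is a test formula
and $(x_n,y_n)$ converges in shape to a linearly independent pair
$(x,y)$.
\end{dfn}

\begin{lem}
\label{lem:implies}
If $X$ has quantifier elimination or is weak Fra\"iss\'e, then $X$ is
plane-determined.
\end{lem}

\begin{proof}
Suppose that $(x_n,y_n)$ converges in shape to the linearly independent
pair $(x,y)$. The sequence is bounded, and the values of any
quantifier-free formula along it converge to the value at $(x,y)$. This
proves the first case.

The maps $sx+ty \mapsto sx_n+ty_n$ are, for large $n$,
$\delta_n$-embeddings with $\delta_n \to 0$. So in the second case there
are surjective isometries $g_n$ with $\|g_nx-x_n\| \to 0$ and
$\|g_ny-y_n\| \to 0$. It remains to note that a test formula is
invariant under surjective isometries and uniformly continuous on
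bounded sets.
\end{proof}

\begin{rmk}
\label{rmk:transfer}
Let $X$ be plane-determined, and let $(x,y)$ and $(x',y')$ be linearly
independent pairs with $\|sx+ty\| = \|sx'+ty'\|$ for all $s,t$. Taking a
constant sequence, we see that each test formula has the same value at
the two pairs. Consequently, given $z' \in B_X$, there is $z \in B_X$
for which finitely many prescribed norms $\|t_i(x,y,z)\|$ are as close
as we wish to $\|t_i(x',y',z')\|$.
\end{rmk}

\section{Medians}
\label{sec:medians}

Let $u_1,u_2,u_3$ be points of a Banach space. There are unique numbers
$\rho_1,\rho_2,\rho_3 \geq 0$ such that $\rho_i+\rho_j = \|u_i-u_j\|$
for $i \neq j$.

\begin{dfn}
A point $m$ is an \emph{$\varepsilon$-median} of $u_1,u_2,u_3$ if
$\|m-u_i\| \leq \rho_i+\varepsilon$ for $i=1,2,3$. A $0$-median is
called a \emph{median}. A space \emph{has medians} if every triple in it
has at least one median.
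\end{dfn}

Thus $m$ is a median exactly when
$\|u_i-m\|+\|m-u_j\| = \|u_i-u_j\|$ for all $i \neq j$. We do not ask
that medians be unique. By the triangle inequality, $m$ is an
$\varepsilon$-median as soon as
\begin{equation}
\label{eq:sum}
  \sum_i \|m-u_i\| \leq \rho_1+\rho_2+\rho_3+\varepsilon.
\end{equation}

\begin{lem}
\label{lem:exact}
Let $X$ be a Banach space in which every triple has an
$\varepsilon$-median for every $\varepsilon>0$. Then $X$ has medians.
\end{lem}

\begin{proof}
We first show that three pairwise intersecting balls $B(u_i,r_i)$ have a
common point once their radii are increased by any positive amount. Let
$m$ be an $\eta$-median of the centres. If $r_i \geq \rho_i$ for all
$i$, use $m$. Otherwise, say $r_1<\rho_1$, and put
$w = u_1+(r_1/\rho_1)(m-u_1)$. Then $\|w-u_1\| \leq r_1+\eta$, and for
$j=2,3$,
\[
  \|w-u_j\| \leq \|w-m\|+\|m-u_j\|
  \leq \rho_1-r_1+\rho_j+2\eta \leq r_j+2\eta .
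\]

Now fix a triple $u_1,u_2,u_3$ and an $\varepsilon$-median $m$ of it,
and put $\eta=\varepsilon/12$. The balls $B(u_i,\rho_i)$ and
$B(m,\varepsilon)$ intersect pairwise. So for $k=1,2,3$ there is a point
$m_k$ with
\[
  \|m_k-m\| \leq \varepsilon+\eta, \qquad
  \|m_k-u_i\| \leq \rho_i+\eta \quad (i \neq k).
\]
In particular $\|m_k-u_k\| \leq \rho_k+2\varepsilon+\eta$. The average
$m'$ of $m_1,m_2,m_3$ satisfies $\|m'-m\| \leq 2\varepsilon$ and
\[
  \|m'-u_i\| \leq \rho_i+\tfrac23\varepsilon+\eta
  = \rho_i+\tfrac34\varepsilon .
\]
Iterating, we obtain a Cauchy sequence whose limit is a median.
\end{proof}

\begin{prp}
\label{prp:medians}
If $X$ is plane-determined and not superreflexive, then $X$ has medians.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:exact} and translation, it is enough to find
$\varepsilon$-medians for triples $0,x,y$. Collinear triples have
medians, so assume that $x,y$ are linearly independent. Put $R=\|x\|+1$
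and consider the test formula
\[
  \varphi(u,v) = \inf_{\|z\| \leq R}
  \Big( \|z\|+\|z-u\|+\|z-v\|
  - \tfrac12\big(\|u\|+\|v\|+\|u-v\|\big) \Big).
\]
It is non-negative, and by \eqref{eq:sum} it suffices to show that
$\varphi(x,y)=0$.

The function $(s,t) \mapsto \|sx+ty\|$ is the support function of a
symmetric convex body in the plane. Such a body is a limit of symmetric
polygons, and a symmetric polygon is a Minkowski sum of segments. Hence
this function is a pointwise limit of functions of the form
\[
  N(s,t) = \sum_{i=1}^n |s\alpha_i+t\beta_i| .
\]
After a small perturbation, changes of sign and a reordering, we may
assume that all $\alpha_i$ are positive and that
$\beta_1/\alpha_1 \leq \dots \leq \beta_n/\alpha_n$.

Fix such an $N$ and $\varepsilon>0$, and take $e_1,\dots,e_n$ as in
Fact~\ref{fct:james}. Let $f_k$ be a functional of norm one that norms
the $k$th sum there. Then $f_k(e_i)>1-\varepsilon$ for $i \leq k$, and
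$f_k(e_i)<-(1-\varepsilon)$ for $i>k$. Applying a suitable $\pm f_k$
gives
\begin{equation}
\label{eq:one-change}
  (1-\varepsilon)\sum_i |a_i| \leq \Big\|\sum_i a_ie_i\Big\|
  \leq \sum_i |a_i|
\end{equation}
whenever the sequence $(a_i)$ changes sign at most once.

Put $x'=\sum\alpha_ie_i$ and $y'=\sum\beta_ie_i$. For any $s,t$ the
sequence $s+t\beta_i/\alpha_i$ is monotone, so $s\alpha_i+t\beta_i$
changes sign at most once. By \eqref{eq:one-change},
\begin{equation}
\label{eq:shape}
  (1-\varepsilon)N(s,t) \leq \|sx'+ty'\| \leq N(s,t).
\end{equation}
Let $\gamma_i$ be the median of the real numbers $0,\alpha_i,\beta_i$,
and put $z'=\sum\gamma_ie_i$. Then $\|z'\| \leq N(1,0)$, and
\begin{align*}
  \|z'\|+\|z'-x'\|+\|z'-y'\|
  &\leq \sum_i \big(|\gamma_i|+|\gamma_i-\alpha_i|
     +|\gamma_i-\beta_i|\big) \\
  &= \tfrac12\big(N(1,0)+N(0,1)+N(1,-1)\big).
\end{align*}
If $N(1,0) \leq R$, this and \eqref{eq:shape} give
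\[
  \varphi(x',y') \leq
  \tfrac{\varepsilon}{2}\big(N(1,0)+N(0,1)+N(1,-1)\big).
\]

Let $N$ tend to the function $\|sx+ty\|$ and let $\varepsilon$ tend to
$0$. The pairs $(x',y')$ converge in shape to $(x,y)$, and
$\varphi(x',y') \to 0$. Since $X$ is plane-determined, $\varphi(x,y)=0$.
\end{proof}

\section{Cubes and hexagons}
\label{sec:hexagons}

Medians allow one to cancel the terms of a vanishing sum against each
other in pairs. We begin by examining what is left over.

\begin{lem}
\label{lem:cancel}
Let $Y$ have medians, and let $x_1,\dots,x_n \in Y$ have sum $0$. Then
there are vectors $y_i$ and $z_{ij}=-z_{ji}$ \textup($i \neq j$\textup)
such that
\[
  x_i = y_i+\sum_{j \neq i} z_{ij}, \qquad
  \|x_i\| = \|y_i\|+\sum_{j \neq i}\|z_{ij}\|,
\]
and $\|y_i+y_j\| = \|y_i\|+\|y_j\|$ for $i \neq j$. If $n=3$, then all
$y_i$ vanish. If $n=4$, then either all $y_i$ vanish or $Y$ contains
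$\ell_\infty^3$ isometrically.
\end{lem}

\begin{proof}
Start with $y_i=x_i$ and treat the pairs $i<j$ one at a time. Let
$z_{ij}$ be a median of $0,y_i,-y_j$, and replace $y_i,y_j$ by
$y_i-z_{ij}$, $y_j+z_{ij}$. Each of the two norms decreases by
$\|z_{ij}\|$, and the norm is additive on the new pair. Additivity
obtained at an earlier step is not lost. Indeed, if
$\|a+b\|=\|a\|+\|b\|$ and $\|a\|=\|a-z\|+\|z\|$, then
\[
  \|(a-z)+b\| \geq \|a\|+\|b\|-\|z\| = \|a-z\|+\|b\| .
\]
This proves the first assertion. Note that $\sum y_i=0$.

If $n=3$, each $\|y_i\|$ is the sum of the other two, so all vanish.

If $n=4$, then $\|y_i\|+\|y_j\| = \|y_k\|+\|y_l\|$ whenever $i,j,k,l$
are distinct, so the four norms are equal. Suppose they are non-zero,
and rescale to make them $1$. The vectors $v_k=(y_k+y_4)/2$, $k=1,2,3$,
have norm $1$, and the eight sums $\pm v_1 \pm v_2 \pm v_3$ are the
vectors $\pm y_i$. By convexity, $\|\sum a_kv_k\| \leq \max|a_k|$. A
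functional of norm one that norms some $v_k$ must therefore vanish on
the other two, and this gives the reverse inequality.
\end{proof}

\begin{prp}[Lima \cite{Lim77,Lim78}]
\label{prp:lima}
Let $Y$ be a Banach space with medians. Then:
\begin{enumerate}
\item $Y^*$ has medians.
\item $Y$ is an $L_1$-space or contains $\ell_\infty^3$ isometrically.
\end{enumerate}
\end{prp}

\begin{proof}
Let $n=3$, or let $n=4$ and assume that $Y$ does not contain
$\ell_\infty^3$. We claim that any $n$ pairwise intersecting balls
$B(f_i,r_i)$ in $Y^*$ have a common point. If $x_1+\dots+x_n=0$, then by
Lemma~\ref{lem:cancel},
\[
  \Big|\sum_i f_i(x_i)\Big|
  = \Big|\sum_{i<j}(f_i-f_j)(z_{ij})\Big|
  \leq \sum_{i<j}(r_i+r_j)\|z_{ij}\|
  = \sum_i r_i\|x_i\| .
\]
Hence
\[
  p(x) = \inf\Big\{ \sum_i \big(f_i(x_i)+r_i\|x_i\|\big)
  \colon \sum_i x_i=x \Big\}
\]
vanishes at $0$, and so is a finite sublinear functional on $Y$. By the
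Hahn--Banach theorem there is a linear functional $f \leq p$. It
satisfies $f(x) \leq f_i(x)+r_i\|x\|$ for all $x$ and $i$, so it lies in
all the balls.

For $n=3$, the claim applied with radii $\rho_i$ gives (i). For $n=4$,
the claim and Fact~\ref{fct:four-balls} give (ii).
\end{proof}

Many spaces with medians are neither $L_1$-spaces nor preduals of
$L_1$-spaces, because the property is preserved by both $\ell_1$-sums
and $\ell_\infty$-sums. A single test formula excludes all of them.

\begin{thm}
\label{thm:dichotomy}
If $X$ is plane-determined and not superreflexive, then $X$ or $X^*$ is
an $L_1$-space.
\end{thm}

\begin{proof}
Suppose that neither is. By Propositions~\ref{prp:medians}
and~\ref{prp:lima}, both $X$ and $X^*$ contain $\ell_\infty^3$
isometrically.

Let $W$ be $\bR^3$ with the norm $\frac12\|\cdot\|_1$. On the plane
$H=\{a \colon a_1+a_2+a_3=0\}$ the norms of $W$ and $\ell_\infty^3$
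coincide, and the common unit ball is a regular hexagon. The vectors
\[
  h_1=(2,-1,-1), \qquad h_2=(-1,2,-1), \qquad h_3=(-1,-1,2)
\]
lie in $H$ and have sum $0$. Consider the test formula
\[
  \theta(x,y) = \inf_{\|z\| \leq 1}
  \max\big\{ 3\|z\|,\ \|z-x\|,\ \|z-y\|,\ \|z+x+y\| \big\}.
\]
In $\ell_\infty^3$, the choice $z=(\frac12,\frac12,\frac12)$ shows that
$\theta(h_1,h_2) \leq \frac32$. In $W$, the inequality
$|t-2|+2|t+1| \geq 4-|t|$, applied to each coordinate of $z$, gives
\[
  \|z-h_1\|+\|z-h_2\|+\|z-h_3\| \geq 6-\|z\| .
\]
If $M$ is the maximum in the definition of $\theta$, it follows that
$3M \geq 6-M/3$. So $\theta(h_1,h_2) \geq \frac95$ in $W$.

Let $(x,y)$ be the image of $(h_1,h_2)$ under an isometric embedding
$\ell_\infty^3 \to X$. Then $\theta(x,y) \leq \frac32$ in $X$.

Since $W^*$ is isometric to $\ell_\infty^3$, there is an isometric
embedding $W^* \to X^*$. It is the adjoint of a contraction
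$Q\colon X \to W$ that maps the open unit ball onto the open unit ball.
As $W$ is isometric to $\ell_1^3$, we can lift its three normalized
basis vectors and obtain linear maps $S_n\colon W \to X$ with $QS_n$ the
identity and $\|S_n\| \leq 1+1/n$. Then
$\|w\| \leq \|S_nw\| \leq (1+1/n)\|w\|$, so the pairs $(S_nh_1,S_nh_2)$
converge in shape to $(x,y)$. On the other hand, applying the
contraction $Q$ shows that $\theta(S_nh_1,S_nh_2) \geq \frac95$ in $X$
for all $n$. This contradicts the assumption that $X$ is
plane-determined.
\end{proof}

\section{Classification}
\label{sec:classification}

We treat the two alternatives of Theorem~\ref{thm:dichotomy} in turn.

\begin{lem}
\label{lem:atomless}
A separable infinite dimensional plane-determined $L_1$-space is
isometric to $L_1[0,1]$.
\end{lem}

\begin{proof}
It suffices to show that there are no atoms. Suppose that $x$ is an atom
of norm one, and let $y$ be a unit vector disjoint from it. Take three
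disjoint unit vectors $u,v,y'$, and put $x'=(u+v)/2$, $z'=(u-v)/2$. Both
$(x,y)$ and $(x',y')$ are isometric copies of the basis of $\ell_1^2$,
and $\|x' \pm z'\|=\|z'\|=1$. By Remark~\ref{rmk:transfer} there is $z$
with $\|z\|>\frac12$ and $\|x \pm z\|<\frac32$. This is impossible,
because an atom of norm one satisfies $\max_\pm\|x \pm z\| = 1+\|z\|$.
\end{proof}

For the other alternative we show that the extreme points of the dual
ball are weak$^*$ dense in it. This is a well known characterization of
$\bG$ among separable preduals of $L_1$-spaces, analogous to that of the
Poulsen simplex. We include the argument for the implication that we
need.

\begin{prp}
\label{prp:gurarij}
Let $X$ be separable, infinite dimensional and plane-determined. If
$X^*$ is an $L_1$-space, then $X$ is isometric to $\bG$.
\end{prp}

\begin{proof}
Take $A_1 \subset A_2 \subset \cdots$ as in Fact~\ref{fct:chain}. By a
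\emph{coordinate} of $A_m$ we mean an extreme point of $B_{A_m^*}$, that
is, a coordinate functional of $\ell_\infty^m$ up to sign. Every
coordinate of $A_m$ extends to a coordinate of $A_{m+1}$. Let $D$ be the
set of $g \in B_{X^*}$ that restrict to a coordinate of $A_m$ for all
large $m$. Then $D$ is infinite and symmetric, and
$\|x\|=\sup_{g \in D}g(x)$ for all $x$. So the convex hull of $D$ is
weak$^*$ dense in $B_{X^*}$. Elements of $D$ that are distinct up to
sign are linearly independent. Let $K$ be the weak$^*$ closure of $D$.

\smallskip
\emph{Step 1: if $g,g' \in D$ and $g' \neq \pm g$, then
$(g+g')/2 \in K$.}
For large $m$, the functionals $g,g'$ restrict to two independent
coordinates of $A_m$. Let $u,u'$ be the corresponding signed basis
vectors of $A_m$. The pair $(u,u')$ is isometric to the basis of
$\ell_\infty^2$. So is the pair $(1,0,\frac12)$, $(0,1,\frac12)$ in
$A_3$. Applying Remark~\ref{rmk:transfer} to the vector $(0,0,1)$, we
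find for each $\varepsilon>0$ some $z \in B_X$ with
\[
  \|z\| \geq 1-\varepsilon, \qquad
  \|u-\tfrac12z \pm z\| \leq 1+\varepsilon, \qquad
  \|u'-\tfrac12z \pm z\| \leq 1+\varepsilon .
\]
Choose $h \in D$ with $h(z) \geq 1-2\varepsilon$. Then
$|h(u)-\frac12h(z)| \leq 3\varepsilon$, so
$h(u) \geq \frac12-4\varepsilon$, and likewise for $u'$. Since
$h\rest_{A_m}$ lies in the unit ball of $\ell_1^m$, it is within
$16\varepsilon$ of the restriction of $(g+g')/2$. As $m$ is arbitrarily
large and $\varepsilon$ arbitrarily small, $(g+g')/2 \in K$.

\smallskip
\emph{Step 2: $K=B_{X^*}$.}
By approximation, $K$ contains the midpoint of any two linearly
independent elements of $K$. By iteration it contains the segment
joining them. By induction it contains $\sum\lambda_ig_i$ whenever the
$g_i \in D$ are distinct up to sign, $\lambda_i \geq 0$ and
$\sum\lambda_i=1$.

A general element $f$ of the convex hull of $D$ has the same form with
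$\lambda=\sum\lambda_i \leq 1$. Choose a weak$^*$ convergent sequence
$(k_n)$ in $D$ whose terms are distinct up to sign from each other and
from the $g_i$. Then $f+\frac12(1-\lambda)(k_n-k_{n+1})$ lies in $K$ and
converges to $f$. So $K$ contains the convex hull of $D$, and
$K=B_{X^*}$.

\smallskip
\emph{Step 3: the extension property.}
Let $E \subset X$ be finite dimensional, let $F \supset E$ be a finite
dimensional normed space, and let $0<\delta<1$. For some $n$ there is a
contraction $\iota\colon E \to A_n$ with
$\|\iota e-e\| \leq \delta\|e\|$ for all $e$. Form the quotient
\[
  F' = (A_n \oplus_1 F)/\{(\iota e,-e) \colon e \in E\}.
\]
It contains $A_n$ isometrically. The natural map $j\colon F \to F'$
satisfies $(1-\delta)\|w\| \leq \|jw\| \leq \|w\|$, and $j=\iota$ on
$E$.

Choose $\xi_1,\dots,\xi_N \in B_{F'^*}$ with
$\max_i|\xi_i(w)| \geq (1-\delta)\|w\|$ on $F'$. Choose also a
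contractive projection $P\colon F' \to A_n$, which exists by the
Hahn--Banach theorem. By Step 2, every non-empty relatively weak$^*$
open subset of $B_{X^*}$ contains infinitely many elements of $D$. So
there are $g_1,\dots,g_N \in D$, distinct up to sign, with
$\|g_i\rest_{A_n}-\xi_i\rest_{A_n}\|<\delta$. For large $m \geq n$ they
restrict to independent coordinates of $A_m$. Complete these to a basis
$g_1,\dots,g_m$ of $A_m^*$ consisting of coordinates, and define
$T\colon F' \to A_m$ by
\[
  g_i(Tw) = \xi_i(w) \quad (i \leq N), \qquad
  g_i(Tw) = g_i(Pw) \quad (i>N).
\]
Then $(1-\delta)\|w\| \leq \|Tw\| \leq \|w\|$ for $w \in F'$, and
$\|Ta-a\| \leq \delta\|a\|$ for $a \in A_n$.

Thus $S=Tj\colon F \to X$ satisfies
$(1-\delta)^2\|w\| \leq \|Sw\| \leq \|w\|$, and
$\|Se-e\| \leq 2\delta\|e\|$ for $e \in E$. Let $\pi\colon F \to E$ be a
projection chosen independently of $\delta$. The map
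$w \mapsto Sw+\pi w-S\pi w$ is the identity on $E$, and it is an
$\varepsilon$-embedding if $\delta$ is small enough. By
Fact~\ref{fct:gurarij}, $X$ is isometric to $\bG$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
Let $X$ be a separable real Banach space that is not superreflexive.
Then the following are equivalent:
\begin{enumerate}
\item $X$ has quantifier elimination.
\item $X$ is Fra\"iss\'e.
\item $X$ is weak Fra\"iss\'e.
\item $X$ is plane-determined.
\item $X$ is isometric to $L_1[0,1]$ or to $\bG$.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact~\ref{fct:examples}, (v) implies (i) and (ii). Clearly (ii)
implies (iii). Each of (i) and (iii) implies (iv), by
Lemma~\ref{lem:implies}. Finally, $X$ is infinite dimensional, so (iv)
implies (v) by Theorem~\ref{thm:dichotomy}, Lemma~\ref{lem:atomless} and
Proposition~\ref{prp:gurarij}.
\end{proof}

\begin{cor}
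\label{cor:theories}
Let $T$ be a complete theory of real Banach spaces with quantifier
elimination. Then exactly one of the following holds:
\begin{enumerate}
\item $T=\Th(\bG)$.
\item $T=\Th(L_1[0,1])$.
\item Every model of $T$ is uniformly convex and uniformly smooth.
\end{enumerate}
\end{cor}

\begin{proof}
The three cases exclude each other. Superreflexivity depends only on the
theory, so if (i) and (ii) fail, then Theorem~\ref{thm:main}, applied to
a separable model, shows that all models are superreflexive. By
quantifier elimination, the isometry group of a universal domain is
transitive on its unit sphere. A transitive superreflexive space is
uniformly convex and uniformly smooth (Finet \cite{Fin}; see also
\cite{CFR}). Both properties depend only on the theory.
\end{proof}

\begin{rmk}
In the non-reflexive case, several properties that we did not assume now
follow from quantifier elimination. The theory is separably categorical.
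Unless it is $\Th(\bG)$, it is a reduct of the theory of atomless $L_1$
Banach lattices, and so it is $\omega$-stable by \cite{BBH}. In both
cases the isometry group of the separable model is extremely amenable,
by \cite{GP} and \cite{BLLM}.
\end{rmk}

\begin{cor}
\label{cor:two-three}
Let $X$ be a separable Banach space of dimension at least $2$. Suppose
that whenever $E \subset F$, $\dim E=2$, $\dim F=3$ and $\varepsilon>0$,
every isometric embedding $E \to X$ extends to an
$\varepsilon$-embedding $F \to X$. Then $X$ is isometric to $\bG$.
\end{cor}

\begin{proof}
By the hypothesis, the value of a test formula at a linearly independent
pair $(x,y)$ in $X$ is the infimum obtained by letting $z$ range over
all normed spaces that contain the span of $x,y$. The same holds in
$\bG$. Since $\bG$ contains every plane and is plane-determined, $X$ is
plane-determined.

Taking $F=E \oplus_\infty \bR$, we find for every $x \in X$ and
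$\varepsilon>0$ a vector $y$ with $\|y\| \geq \frac12$ and
$\|x \pm y\| \leq (1+\varepsilon)\max(\|x\|,1)$. Iterating with summable
values of $\varepsilon$ produces a bounded infinite dyadic tree whose
steps have norm at least $\frac12$. So $X$ is not superreflexive.

By Theorem~\ref{thm:main} it remains to exclude $L_1[0,1]$. That space
contains a contractively complemented copy of the space $W$ from the
proof of Theorem~\ref{thm:dichotomy}, so the corresponding pair
$(h_1,h_2)$ has $\theta(h_1,h_2) \geq \frac95$ in $L_1[0,1]$. The
hypothesis, applied to $H \subset \ell_\infty^3$, would give
$\theta(h_1,h_2) \leq \frac32$.
\end{proof}

\begin{rmk}
Two free variables are needed in Theorem~\ref{thm:main}. In an almost
transitive space every formula in one variable is a function of the
norm, and every separable Banach space is contractively complemented in
a separable almost transitive space \cite{Lus79}.
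\end{rmk}

\end{document}
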